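\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thma}{Theorem}
\renewcommand*{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Rep}{\textnormal{Rep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{The Dimension of a Weakly Group-Theoretical Modular Category is Subexponential in its Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a weakly group-theoretical modular category with $r$ simple objects has dimension $e^{o(r)}$. This class contains every known modular category of integer dimension, and the best general bound is doubly exponential in $r$. We also bound the order of its twist quasi-polynomially in $r$ and, in the integral case, give an asymptotically sharp bound on the primes whose squares divide its dimension.

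Without a braiding, we bound the dimension of a weakly group-theoretical fusion category by $\exp(O(r(\log r)^{3+\varepsilon}))$. For these categories, and so for all known complex semisimple Hopf algebras, this answers a question of Etingof on the rank of the Drinfeld centre.
\end{abstract}

\tableofcontents

\section{Introduction}

Dividing the class equation of a finite group $G$ by $|G|$ writes $1$ as a sum of $k(G)$ unit fractions, where $k(G)$ is the number of conjugacy classes. Landau deduced that $|G|$ is bounded in terms of $k(G)$. The resulting bound is doubly exponential, and far from the truth. Pyber \cite{Pyber} proved a nearly exponential one, which after improvements by Keller \cite{Keller} and by Baumeister, Mar\'oti and Tong-Viet \cite{BMT} reads
$$
\log|G|=O_\varepsilon\big(k(G)(\log k(G))^{3+\varepsilon}\big).
$$
The numbers $k(G)$ and $|G|$ are the rank and the Frobenius--Perron dimension of the fusion category $\Rep(G)$. One may therefore ask how large the dimension of other fusion categories of rank $r$ can be.

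Landau's argument extends to fusion categories of integer dimension \cite{ENO05,BR}, again with a doubly exponential bound. Bruillard, Ng, Rowell and Wang \cite{BNRW} proved that there are finitely many modular categories of each rank, and asked for an explicit bound on their dimension. Li \cite{Li} recently obtained $\exp(90\cdot 2^rr^7)$. The examples collected in \cite[Section 4.3]{Atlas} suggest that the dimension in fact grows more slowly than $e^r$, and Shen has studied its extremal behaviour among Wess--Zumino--Witten categories \cite{ShenWZW} and Dijkgraaf--Witten theories \cite{ShenDW}. In a related direction, Etingof \cite{Etingof13} used the Pyber--Keller bound to show that the Drinfeld centre of $\Rep(G)$ has rank at most $\exp(O(r\log^7r))$, where $r=k(G)$. He left open whether this holds for semisimple Hopf algebras or fusion categories.

Our aim is to settle these questions for \emph{weakly group-theoretical} categories \cite{ENO11}, that is, those Morita equivalent to an iterated group extension of the category of vector spaces. They include all twisted Drinfeld doubles, and indeed all known fusion categories of integer dimension. The main result is:

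\begin{thma}\label{thmA}
There is a constant $c>0$ such that every weakly group-theoretical modular category $\cat{B}$ of sufficiently large rank $r$ satisfies
$$
\log\dim\cat{B}\leq r\exp\big(-(\log r)^c\big).
$$
If $\cat{B}$ is nilpotent, then $\log\dim\cat{B}=O(\sqrt{r}\,(\log r)^3)$.
\end{thma}

Without a braiding, the problem turns out to be equivalent to the one for finite groups, up to polynomial losses.

\begin{thma}\label{thmB}
Let $\cat{C}$ be a weakly group-theoretical fusion category of rank $r\geq2$. Then there is a finite group $K$ with $k(K)\leq r$ and $\dim\cat{C}\leq 2r^2|K|^3$. Consequently, for every $\varepsilon>0$, both $\dim\cat{C}$ and the rank of the Drinfeld centre $\cat{Z}(\cat{C})$ are at most $\exp(O_\varepsilon(r(\log r)^{3+\varepsilon}))$.
\end{thma}

The same methods control the arithmetic of a modular category.

\begin{thma}\label{thmC}
Let $\cat{B}$ be a weakly group-theoretical modular category of rank $r\geq 2$.
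\begin{enumerate}[(a)]
\item The order $N$ of its twist satisfies $\log N=O_\varepsilon((\log r)^{4+\varepsilon})$ for every $\varepsilon>0$.
\item There is an absolute constant $p_0$ such that if $\cat{B}$ is integral, $p\geq p_0$ is prime and $p^2$ divides $\dim\cat{B}$, then
$$
r\geq b(p):=3\Big(\frac{p^2-1}{2}\Big)^{2/3}.
$$
The factor $3$ cannot be increased, even for Drinfeld doubles of finite groups.
\end{enumerate}
\end{thma}

For comparison, the bound known for all modular categories is $\log N\leq(1+o(1))\sqrt{2r\log r}$ \cite[Appendix B]{Atlas}. Part (b) applies to the number of conjugacy classes of commuting pairs in a group of order divisible by $p$, for which lower bounds linear in $p$ are given in \cite[Section 9]{ABPP}. It is the analogue for Drinfeld doubles of the inequality $k(G)\geq2\sqrt{p-1}$ of H\'ethelyi--K\"ulshammer and Mar\'oti \cite{Maroti}.

We prove nothing about categories that are not weakly group-theoretical. In particular, a subexponential bound for arbitrary modular categories remains open, and our results cover all categories of integer dimension only if \cite[Question 2]{ENO11} has a negative answer.

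The passage from categories to groups rests on Natale's description of the core \cite{Natale}. For a modular category containing $\Rep(G)$, this combines with the bounds on $k(G)$ to give a bound slightly worse than exponential. To get below it, we use the action of $SL_2(\Z)$ to show that each conjugacy class of $G$ accounts for at least as many simple objects as the order of its elements. We then prove that a large group with few conjugacy classes has many classes of large order. The classification of finite simple groups is used, mostly through the results we quote.

The paper is organised as follows. Section \ref{prelims} collects what we need about fusion categories and finite groups. Section \ref{pairs} contains the lower bound on the rank. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{dimension}, and Theorem \ref{thmC} in Section \ref{arithmetic}.

\section{Preliminaries}\label{prelims}

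\subsection{Notation}
All categories are over $\mathbb{C}$ and all groups other than $\Z^2$ and $SL_2(\Z)$ are finite. We write $\rk$ for the number of isomorphism classes of simple objects, and $\dim$ for the Frobenius--Perron dimension. A fusion category is \emph{integral} if all its objects have integer dimension. The class of weakly group-theoretical categories is closed under taking Drinfeld centres \cite[Proposition 4.1]{ENO11}. Such categories have integer dimension, and so carry a spherical structure for which all dimensions are positive \cite[Propositions 8.23 and 8.24]{ENO05}.

The order of a group element $x$ is $o(x)$, and $x_p$ and $x_{p'}$ are its $p$-part and $p'$-part. The Frattini and Fitting subgroups of $G$ are $\Phi(G)\leq F(G)$. Implied constants are absolute unless a subscript indicates otherwise.

\subsection{Tannakian Subcategories}\label{tannakian}
Suppose that $G$ acts on a semisimple category $\cat{M}$. The simple objects of the equivariantisation $\cat{M}^G$ correspond to pairs of an orbit of simple objects of $\cat{M}$ and an irreducible projective representation of its stabiliser, for a cocycle determined by the orbit \cite{BN}. In particular, there are at most $\rk\cat{M}^G$ orbits.

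Now let $\cat{B}$ be a modular category, and $\cat{E}\simeq\Rep(G)$ a Tannakian subcategory. We recall some facts from \cite[Sections 4 and 5]{DGNO}. The algebra $R$ of functions on $G$ is commutative and separable in $\cat{B}$. Its category of modules $\cat{B}_R$ is a braided $G$-crossed fusion category, faithfully graded by $G$, with $(\cat{B}_R)^G\simeq\cat{B}$. The trivial component $\cat{B}^0$ consists of the local modules and is non-degenerate. The category $(\cat{B}^0)^G$ is the centraliser $\cat{E}'$ of $\cat{E}$, and
\begin{equation}\label{dimcore}
\dim\cat{B}=|G|^2\dim\cat{B}^0.
\end{equation}
When $\cat{E}$ is a maximal Tannakian subcategory, $\cat{B}^0$ is called the \emph{core} of $\cat{B}$.

\begin{thm}[Natale \cite{Natale}]\label{core}
The core of a weakly group-theoretical braided fusion category is a weakly anisotropic pointed category, or the product of such a category with an Ising category. For an integral category it is pointed.
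\end{thm}

Thus the simple objects of the core have dimension at most $\sqrt2$. For the pointed category of a quadratic form on an abelian group $A$, weak anisotropy means that no non-zero isotropic subgroup is stable under all isometries of $A$.

\subsection{Groups with Few Conjugacy Classes}
We will freely use the inequalities $k(G/N)\leq k(G)$ and $k(H)\leq|G:H|\,k(G)$, for a normal subgroup $N$ and a subgroup $H$, and the fact that $k(G)$ is the mean of $|C_G(x)|$ over $x\in G$. We also need the following deeper results.

\begin{thm}\label{quoted}
Let $G\neq1$ be a group, $k=k(G)$ and $\varepsilon>0$.
\begin{enumerate}[(a)]
\item \textnormal{\cite{BMT}} We have $\log|G|=O_\varepsilon(k(\log k)^{3+\varepsilon})$.
\item \textnormal{\cite{BMT}} If $G$ has trivial solvable radical, then $\log|G|=O_\varepsilon((\log k)^{3+\varepsilon})$.
\item \textnormal{\cite{Keller}} If $G$ is solvable and $\Phi(G)=1$, then $\log|G|=O(\log k)$.
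\item \textnormal{\cite{Moreto}} There is an absolute constant $a$ such that if every element order of $G$ has at most $\sigma$ distinct prime divisors, then $|G|$ has $O(\sigma^a)$ distinct prime divisors.
\end{enumerate}
\end{thm}

The next lemma is a step in Pyber's method \cite{Pyber}, with the exponent now available.

\begin{lem}\label{frattini}
If $k(G)\leq r$ and $r\geq2$, then $\log|G:\Phi(G)|=O_\varepsilon((\log r)^{3+\varepsilon})$. The same bound holds for the number of primes dividing $|G|$.
\end{lem}

\begin{proof}
The orders of $G$ and $G/\Phi(G)$ have the same prime divisors, so we may assume that $\Phi(G)=1$. Let $S$ be the solvable radical. Theorem \ref{quoted}(b) bounds $\log|G:S|$. As $\Phi(S)\leq\Phi(G)=1$ and $k(S)\leq r|G:S|$, Theorem \ref{quoted}(c) gives $\log|S|=O(\log r+\log|G:S|)$.
\end{proof}

\section{Counting Simple Objects by Cyclic Pairs}\label{pairs}

In this section we introduce the group invariant that will replace $k(G)$, and compare it with the rank of a modular category.

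\begin{df}
A \emph{cyclic pair} in $G$ is a pair $(x,y)\in G^2$ such that $\langle x,y\rangle$ is cyclic. We write $\Psi(G)$ for the number of cyclic pairs up to simultaneous conjugation.
\end{df}

\begin{lem}\label{psi}
Let $G$ be a group.
\begin{enumerate}[(a)]
\item Summing over the conjugacy classes $[x]$ of $G$, we have
$$
\Psi(G)\geq\sum_{[x]}o(x)=\frac1{|G|}\sum_{x\in G}|C_G(x)|\,o(x).
$$
\item We have $\Psi(G/N)\leq\Psi(G)$ for every normal subgroup $N$, and $\Psi$ is multiplicative on direct products of groups of coprime orders.
\item If $C\leq G$ is cyclic, then $\Psi(G)\geq|C|^2/(2t)$, where $t=|N_G(C):C_G(C)|$.
\end{enumerate}
\end{lem}

\begin{proof}
A cyclic subgroup $C$ of order $n$ has $n\prod_{p\mid n}(1-p^{-1})$ generators and $n^2\prod_{p\mid n}(1-p^{-2})\geq n^2/2$ generating pairs. The group $N_G(C)/C_G(C)$ acts freely on both sets. This proves (c), and shows that
$$
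\Psi(G)=\sum_{[x]}\psi(o(x)),\qquad\text{where }\psi(n)=n\prod_{p\mid n}(1+p^{-1}).
$$
The function $\psi$ is multiplicative, $\psi(n)\geq n$, and $\psi(d)\leq\psi(n)$ for $d\mid n$. Parts (a) and (b) follow.
\end{proof}

\begin{prop}\label{rank}
Let $\cat{B}$ be a modular category whose objects have positive dimensions, and $\cat{E}\simeq\Rep(G)$ a Tannakian subcategory. Let $m$ be the number of $G$-orbits of non-unit simple objects of $\cat{B}^0$. Then
$$
\rk\cat{B}\geq\Psi(G)+m.
$$
\end{prop}

\begin{proof}
We use the Reshetikhin--Turaev theory of $\cat{B}$ \cite{Turaev}. Its state space $\cat{H}$ for the torus has a basis indexed by the simple objects $X$, given by a solid torus with its core labelled by $X$. For a primitive vector $w=(i,j)\in\Z^2$ and an object $V\in\cat{E}$, let $W_w(V)$ be the operator on $\cat{H}$ that inserts along the boundary a simple closed curve labelled by $V$, in the class of $i$ meridians and $j$ longitudes. The projective action $\rho$ of the mapping class group $SL_2(\Z)$ satisfies
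\begin{equation}\label{covariance}
\rho(\gamma)\,W_w(V)\,\rho(\gamma)^{-1}=W_{\gamma w}(V).
\end{equation}

Identify the span of the simple objects of $\cat{E}$ with the space of class functions on $G$. The twist is trivial on $\cat{E}$ and the braiding is symmetric. So, when the core of the solid torus is labelled by an object of $\cat{E}$, we may change crossings and framings at will. For $j>0$ the inserted curve then becomes the closure of the cyclic permutation of $V^{\otimes j}$, running parallel to the core. The composite of this permutation with $g\in G$ has trace $\chi_V(g^j)$. Hence $W_{(i,j)}(V)$ acts on class functions as multiplication by $g\mapsto\chi_V(g^j)$. The same holds for $j<0$ by duality, and for $j=0$, when the curve is a free loop.

The indicator function of the class of $g$ is therefore a joint eigenvector of all the $W_w(V)$, with eigenvalues $\chi_V(\phi_g(w))$, where $\phi_g\colon\Z^2\to G$ sends $(i,j)$ to $g^j$. Cyclic pairs are the same as homomorphisms $\phi\colon\Z^2\to G$ with cyclic image. Each of these is of the form $\phi_g\circ\gamma^{-1}$, since $SL_2(\Z)$ is transitive on the generating pairs of a finite cyclic group. By Equation \eqref{covariance}, there is a joint eigenvector $\xi_\phi\neq0$ with eigenvalues $\chi_V(\phi(w))$.

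Suppose that $\phi$ and $\phi'$ give the same eigenvalues, so that $\phi(w)$ and $\phi'(w)$ are conjugate for all primitive $w$. Choose a basis $w_1,w_2$ of $\Z^2$ with $\phi(w_1)=1$. Then $\phi'(w_1)=1$, and an element conjugating $\phi(w_2)$ to $\phi'(w_2)$ conjugates $\phi$ to $\phi'$. Taking one $\phi$ from each conjugacy class thus gives $\Psi(G)$ linearly independent vectors.

Exactly $\Psi(G)-k(G)$ of them have $\phi(1,0)\neq1$. On the other hand, every $W_{(1,0)}(V)$ acts by $\chi_V(1)$ on the simple objects of $\cat{E}'$. Separating eigenspaces, we get $\rk\cat{B}\geq\Psi(G)-k(G)+\rk\cat{E}'$. Finally, $\cat{E}'\simeq(\cat{B}^0)^G$ has $k(G)$ simple objects over the unit of $\cat{B}^0$, and at least one over each of the other $m$ orbits.
\end{proof}

\section{Bounding the Dimension}\label{dimension}

By Proposition \ref{rank}, the main task in Theorem \ref{thmA} is to bound $|G|$ in terms of $\Psi(G)$. We do this first, and then return to categories.

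\subsection{Groups with Few Cyclic Pairs}

\begin{notation}\label{Lnotation}
In this subsection $r$ is sufficiently large, $G$ is a group with $\Psi(G)\leq r$, and $L=(\log r)^4$. By Lemma \ref{psi}(a), $k(G)$ and all element orders are at most $r$. By Lemma \ref{frattini}, $|G:F(G)|\leq|G:\Phi(G)|\leq e^L$, and $|G|$ has at most $L$ prime divisors.
\end{notation}

The argument is driven by the following observation. If a $p$-element $x$ acts on a vector space $U$ over $\F_p$, then $(x-1)^{o(x)}=0$ on $U$. Counting Jordan blocks gives
\begin{equation}\label{jordan}
\dim C_U(x)\geq\frac{\dim U}{o(x)}.
\end{equation}
In a group with few classes most centralisers are small, so a large $U$ forces large element orders. We begin by finding $U$.

\begin{lem}\label{section}
Every normal $p$-subgroup $P$ of $G$ has characteristic subgroups $N\leq M$ such that $M/N$ is elementary abelian and $\log|P|=O((\log r)^2\log|M:N|)$.
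\end{lem}

\begin{proof}
We may assume that $P\neq1$. By Theorem \ref{quoted}(a), $P$ has nilpotency class at most $\log_2|G|\leq r^2$, and so derived length $O(\log r)$. Some factor $A$ of its derived series therefore has $\log|P|=O(\log r\cdot\log|A|)$. If $A$ has exponent $p^s$, then $|A|\leq|A:A^p|^s$ and $p^s\leq r$. Take $M/N=A/A^p$.
\end{proof}

\subsubsection{Nilpotent Groups}

\begin{prop}\label{nilpotent}
If $G$ is nilpotent, then $\log|G|=O(\sqrt r\,(\log r)^3)$.
\end{prop}

\begin{proof}
Let $P\neq1$ be a Sylow subgroup, and $U=M/N$ as in Lemma \ref{section}. For $x\in P$, Equation \eqref{jordan} gives
$$
|C_P(x)|\geq|C_{P/N}(xN)|\geq|C_U(x)|\geq|U|^{1/o(x)}.
$$
The mean of $|C_P(x)|$ is $k(P)\leq r$. So at least half of the $x\in P$ have $|C_P(x)|\leq2r$, and hence $o(x)\geq\log|U|/\log(2r)$. As $|C_P(x)|\geq o(x)$, Lemma \ref{psi}(a) yields
$$
\Psi(P)\geq\frac12\Big(\frac{\log|U|}{\log(2r)}\Big)^2.
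$$
Thus $\log|P|=O(\sqrt{\Psi(P)}\,(\log r)^3)$. The numbers $\sqrt{\Psi(P)}$ are at least $2$, so their sum is at most their product $\sqrt{\Psi(G)}$.
\end{proof}

\subsubsection{Arbitrary Groups}
In general, $G/F(G)$ could fuse most of the classes of large order found above. We will get around this by averaging over the stabiliser of a suitable vector. This requires control of the $p'$-parts of its elements.

\begin{lem}\label{meanfixed}
Let $K$ be a group, $e$ the $p'$-part of its exponent, and $W\neq0$ a finite-dimensional $\F_pK$-module. Then the mean of $\dim C_W(x_{p'})$ over $x\in K$ is at least $1/e$.
\end{lem}

\begin{proof}
If $\beta$ is the Brauer character of $W$, then
$$
\dim C_W(x_{p'})=\frac1e\sum_{j=1}^e\beta\big((x^j)_{p'}\big).
$$
The function $x\mapsto\beta(x_{p'})$ is a virtual character \cite[Section 18.4]{Serre}, and so are its images under the Adams operations. The mean is therefore an integer multiple of $1/e$. It is positive, since all terms are non-negative and the term $x=1$ is not zero.
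\end{proof}

\begin{thm}\label{groups}
There is an absolute constant $c_0>0$ such that
$$
\log|G|\leq 8L^3\,r\exp\big(-(\log r)^{c_0}\big).
$$
\end{thm}

\begin{proof}
With $a$ as in Theorem \ref{quoted}(d), put $c_0=1/(2a+2)$ and $\kappa=\exp((\log r)^{c_0})$. Suppose that $\log|G|>8L^3r/\kappa$. We will show that $\Psi(G)\geq r^{2-o(1)}$, which is a contradiction for large $r$.

\emph{Step 1: choosing a section.} Some Sylow subgroup $P$ of $F(G)$, for a prime $p$ say, has $\log|P|\geq(\log|G|-L)/L\geq4L^2r/\kappa$. By Lemma \ref{section}, there are normal subgroups $N_0\leq M\leq P$ of $G$ with $M/N_0$ elementary abelian and
$$
\log|M:N_0|\geq4Lr/\kappa.
$$
Fix a chief series of $G$ through $N_0$ and $M$, and consider its factors between these two terms. Such a factor $V$ is centralised by $F(G)$ and is a union of at most $r$ orbits of $G$. Hence
\begin{equation}\label{chief}
\log|V|\leq L+\log r\leq2L.
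\end{equation}

Call $V=M_1/N_1$ \emph{heavy} if some $p'$-element $y\in G$ of order at least $\kappa$ fixes a non-zero vector of $V$. In that case, by coprime action, $y$ commutes with some $u\in M_1\setminus N_1$. The element $yu$ has order at least $\kappa$, and its $p$-part lies in $M_1\setminus N_1$. Different factors thus give different conjugacy classes, and by Lemma \ref{psi}(a) at most $r/\kappa$ factors are heavy.

Let $N\leq M$ be the largest term of the series such that all factors between $N_0$ and $N$ are heavy. Put $\bar G=G/N$ and $U=M/N$. By Equation \eqref{chief},
\begin{equation}\label{Ularge}
\log|U|\geq2Lr/\kappa,
\end{equation}
and the lowest factor $V_0\leq U$ is not heavy. Moreover $U$ has at least $r/\kappa$ factors, each of which gives its own class of elements of order at least $p$. So $p\leq\kappa$.

\emph{Step 2: a stabiliser of small exponent.} Choose $0\neq v\in V_0$ and let $K=C_{\bar G}(v)$, which contains $U$. We have $|\bar G:K|\leq|V_0|$, so $k(K)\leq re^{2L}$. Every $p'$-element of $K$ lifts to a $p'$-element of $G$ fixing $v$, and hence has order less than $\kappa$. An element order of $K$ therefore has at most $1+\log_2\kappa$ prime divisors. By Theorem \ref{quoted}(d), the $p'$-part $e_K$ of the exponent of $K$ is a product of $O((\log\kappa)^a)$ prime powers, each less than $\kappa$. Thus
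$$
\log e_K=O\big((\log\kappa)^{a+1}\big)=O\big(\sqrt{\log r}\big).
$$
Put $\eta=1/(6Le_K)$, so that $\eta=r^{-o(1)}$.

\emph{Step 3: many elements of $K$ have large order.} Let $d=\dim U$ and $f(x)=\dim C_U(x_{p'})$. By Equation \eqref{chief}, $U$ has at least $d/(3L)$ chief factors. The dimension of the fixed space of a $p'$-element is additive over these. By Lemma \ref{meanfixed}, the mean of $f$ over $K$ is therefore at least $2\eta d$. As $f\leq d$, a proportion at least $\eta$ of the $x\in K$ have $f(x)\geq\eta d$.

On the other hand, a proportion at most $\eta/2$ have $|C_K(x)|>2k(K)/\eta$, and $\log(2k(K)/\eta)\leq3L$. So a proportion at least $\eta/2$ satisfy both $f(x)\geq\eta d$ and $\log|C_U(x)|\leq3L$. Applying Equation \eqref{jordan} to the action of $x_p$ on $C_U(x_{p'})$, we find that these elements satisfy
\begin{equation}\label{largeorder}
o(x)\geq\frac{\eta\log|U|}{3L}.
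\end{equation}

\emph{Step 4: counting classes.} Let $\pi$ be the permutation character of $\bar G$ on the orbit of $v$. For $x\in\bar G$, the centraliser of $x$ contains $\langle x\rangle C_U(x)$, and $|\langle x\rangle\cap U|\leq p$. Hence
$$
|C_{\bar G}(x)|\geq\frac{o(x)\,|C_U(x)|}{p}\geq\frac{o(x)\,\pi(x)}{p}.
$$
Lemma \ref{psi}, Frobenius reciprocity and Equation \eqref{largeorder} now give
$$
\Psi(G)\geq\frac1{p|\bar G|}\sum_{x\in\bar G}\pi(x)\,o(x)^2=\frac1{p|K|}\sum_{x\in K}o(x)^2\geq\frac{\eta^3(\log|U|)^2}{18\,pL^2}.
$$
By Equation \eqref{Ularge} and $p\leq\kappa$, the right hand side is at least $2\eta^3r^2/(9\kappa^3)=r^{2-o(1)}$.
\end{proof}

\subsection{Modular Categories}

\begin{proof}[Proof of Theorem \ref{thmA}]
Give $\cat{B}$ its positive spherical structure, and let $\Rep(G)$ be a maximal Tannakian subcategory. The group $G$ has at most $r$ orbits on the simple objects of the core. By Theorem \ref{core} we get $\dim\cat{B}^0\leq2r|G|$, and so $\dim\cat{B}\leq2r|G|^3$ by Equation \eqref{dimcore}. Proposition \ref{rank} gives $\Psi(G)\leq r$, so the first claim follows from Theorem \ref{groups}, with $c=c_0/2$. If $\cat{B}$ is nilpotent, then so are its subcategory $\Rep(G)$ and the group $G$ \cite{GN}, and Proposition \ref{nilpotent} applies.
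\end{proof}

\subsection{Fusion Categories}
For a fusion category $\cat{C}$, the relevant Tannakian subcategory lies in $\cat{Z}(\cat{C})$, whose rank we do not yet control. We will see that it is enough to control a subgroup of $G$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Rep(G)$ be a maximal Tannakian subcategory of $\cat{B}=\cat{Z}(\cat{C})$, with function algebra $R$. The category $\cat{M}$ of $R$-modules in $\cat{C}$ is a multi-fusion category under $\otimes_R$. The group $G$ acts on it by tensor autoequivalences, and $\cat{M}^G\simeq\cat{C}$ \cite[Section 4.2]{DGNO}. So $G$ has at most $r$ orbits on the simple objects of $\cat{M}$. By Schauenburg's theorem \cite{Schauenburg}, $\cat{Z}(\cat{M})$ is the category $\cat{B}^0$ of local $R$-modules in $\cat{Z}(\cat{C})$.

Write the unit of $\cat{M}$ as a sum of simple objects $\mathbf{1}_1\oplus\dots\oplus\mathbf{1}_n$, and put $\cat{M}_{ij}=\mathbf{1}_i\otimes\cat{M}\otimes\mathbf{1}_j$. The unit of $\cat{Z}(\cat{M})$ is simple, so $\cat{M}$ is indecomposable. Hence every $\cat{M}_{ij}$ is non-zero, and $\cat{Z}(\cat{M}_{11})\simeq\cat{Z}(\cat{M})$ \cite[Section 2.5]{KZ}. Taking square roots in Equation \eqref{dimcore} gives
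$$
\dim\cat{C}=|G|\dim\cat{M}_{11}.
$$

The unit of $\cat{M}^G$ is simple, so $G$ permutes the $\mathbf{1}_i$ transitively. Let $K$ be the stabiliser of $\mathbf{1}_1$. The equivariant structure of the unit makes $\mathbf{1}_1$ a $K$-equivariant object. The cocycle of this orbit is thus trivial, and the orbit accounts for $k(K)$ simple objects of $\cat{C}$. So $k(K)\leq r$.

Since no $\cat{M}_{ij}$ vanishes, $|G:K|^2=n^2\leq\rk\cat{M}\leq r|G|$, that is, $|G|\leq r|K|^2$. Next, two simple objects of $\cat{M}_{11}$ in the same $G$-orbit are in the same $K$-orbit, so $\rk\cat{M}_{11}\leq r|K|$. Each of them is a summand of the image of a simple object of $\cat{Z}(\cat{M}_{11})\simeq\cat{B}^0$, and so has dimension at most $\sqrt2$ by Theorem \ref{core}. Hence $\dim\cat{M}_{11}\leq2r|K|$, and $\dim\cat{C}\leq2r^2|K|^3$.

The last claim follows from Theorem \ref{quoted}(a) and $\rk\cat{Z}(\cat{C})\leq(\dim\cat{C})^2$.
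\end{proof}

\section{The Twist and the Prime Divisors}\label{arithmetic}

We now prove the two parts of Theorem \ref{thmC}. Throughout, $\Rep(G)$ is a maximal Tannakian subcategory of $\cat{B}$, and $A$ is the group of invertible objects of the core. By Theorem \ref{core}, $|A|$ and $\dim\cat{B}^0$ have the same prime divisors.

\subsection{The Order of the Twist}

\begin{proof}[Proof of Theorem \ref{thmC}(a)]
Elements of $A$ of different orders lie in different $G$-orbits, so $|A|$ has at most $\log_2r$ prime divisors. As $k(G)\leq r$, Lemma \ref{frattini} and Equation \eqref{dimcore} show that $\dim\cat{B}$ has $O_\varepsilon((\log r)^{3+\varepsilon})$ prime divisors. The same is true of $N$, which divides $(\dim\cat{B})^3$ \cite{Etingof02}.

By \cite[Theorem II]{DLN}, there is a root of unity $\zeta$ such that the set of numbers $\zeta\theta_X$, with $X$ simple, is stable under the square of every Galois automorphism. Let $p^s$ be a prime power dividing $N$. The set contains $\zeta$, so one of its elements has order divisible by $p^s$. Hence $r$ is at least the number of squares in $(\Z/p^s)^\times$, which is at least $p^s/8$. Multiplying the bounds $p^s\leq8r$ gives the result.
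\end{proof}

\subsection{Large Prime Divisors}
From now on $p$ is a sufficiently large prime, and $L=(\log p^2)^4$. We note that $b(p)<2p^{4/3}$, and that the inequality between the arithmetic and geometric means gives
\begin{equation}\label{amgm}
t^2+\frac{p^2-1}{t}\geq b(p)\qquad\text{for all }t>0,
\end{equation}
with equality for $2t^3=p^2-1$.

\begin{lem}\label{abelian}
Let $H\leq GL_n(\F_p)$ have order prime to $p$, with $k(H)\leq p^2$. Then $H$ has an abelian subgroup of index at most $L^{2n}$.
\end{lem}

\begin{proof}
The group $H$ embeds in $GL_n(\mathbb{C})$. By Jordan's theorem, with Collins's bound $(n+1)!$ for $n\geq71$ \cite{Collins}, it has an abelian subgroup of index $O(n^n)$. This suffices if $n\leq L$. If $n>L$, then $|H:F(H)|\leq e^L\leq e^n$ by Lemma \ref{frattini}. The nilpotent group $F(H)$ is monomial, and a nilpotent subgroup of $S_n$ has order at most $2^{n-1}$ \cite{Dixon}. The diagonal subgroup of $F(H)$ thus has index at most $(2e)^n$ in $H$.
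\end{proof}

\subsubsection{Primes Dividing the Order of the Group}
The reduction at the start of the next proof is the one used by Mar\'oti \cite{Maroti}.

\begin{prop}\label{psiprime}
Every group $G$ of order divisible by $p$ has $\Psi(G)\geq b(p)$.
\end{prop}

\begin{proof}
Let $G$ be a counterexample of least order. By Lemma \ref{psi}(b), all its proper quotients have order prime to $p$. So $\Phi(G)=1$, and $G$ has a unique minimal normal subgroup $V$, of order divisible by $p$. Lemma \ref{frattini} gives $\log|G|\leq L$.

Suppose first that $V=\F_p^n$. By the Schur--Zassenhaus theorem $G=V\rtimes H$, and $H$ acts faithfully by the uniqueness of $V$. If $n=1$, then $H$ is cyclic, of order $t$ say, and $\Psi(G)=t^2+(p^2-1)/t$. This contradicts Equation \eqref{amgm}. If $n\geq2$, then Lemma \ref{abelian} gives $\Psi(G)\geq k(H)\geq|H|/L^{4n}$. Counting the classes of elements of order $p$ gives $\Psi(G)\geq p(p^n-1)/|H|$. Multiplying these,
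$$
\Psi(G)^2\geq\frac p2\Big(\frac p{L^4}\Big)^n\geq p^{3-o(1)},
$$
which contradicts $\Psi(G)<2p^{4/3}$.

Otherwise $V$ is a power of a non-abelian simple group $S$ of order divisible by $p$. Since $p$ is large and $\log|S|\leq L$, this group is of Lie type. We use the following standard facts. We have $|\Out(S)|=O(\log|S|)$. The adjoint representation is a faithful representation of $S$ of dimension $O(\log|S|)$ in the defining characteristic. Finally, if $q$ is the field parameter and $l$ the rank of the algebraic group, then the simply connected form has $q^l$ semisimple classes, so $k(S)\geq q^l/|\Out(S)|$. Note that elements of one simple factor $S$ that are conjugate in $G$ are conjugate under $\Aut(S)$.

If $p$ is not the defining characteristic, let $C=\langle x\rangle\leq S$ have order $p$. The group $N_S(C)/C_S(C)$ acts freely on the set of eigenvalues other than $1$ of $x$ in the adjoint representation. So $|N_G(C):C_G(C)|=O(L^2)$, and Lemma \ref{psi}(c) gives $\Psi(G)\geq p^{2-o(1)}$.

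If $p$ is the defining characteristic and $q^l\geq p^2$, then $k(G)\geq q^l/|\Out(S)|^2\geq p^{2-o(1)}$. This leaves $S=PSL_2(p)$. It has a cyclic subgroup of order $(p+1)/2$ on which $\Aut(S)$ induces two automorphisms, so $\Psi(G)\geq p^2/16$. Each case is a contradiction.
\end{proof}

\subsubsection{Primes Dividing the Dimension of the Core}

\begin{lem}\label{orthogonal}
Let $V$ be a non-degenerate quadratic space of dimension $n$ over $\F_p$. An abelian subgroup $B\leq O(V)$ of order prime to $p$ has order at most $(2p)^{n/2}$.
\end{lem}

\begin{proof}
By Maschke's theorem, $V$ is an orthogonal sum of invariant subspaces, each of which is irreducible or the sum of two mutually dual irreducible subspaces. It suffices to treat one summand. In the second case, $B$ embeds in the multiplicative group of $\F_{p^{n/2}}$. In the first, $B$ spans a field $\F_{p^n}$. Taking adjoints is an automorphism of this field of order at most two, and inverts the elements of $B$. So $|B|\leq2$, or $n$ is even and $|B|\leq p^{n/2}+1$.
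\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(b)]
Suppose that $r<b(p)$. By Propositions \ref{rank} and \ref{psiprime}, $p$ does not divide $|G|$. The core is pointed, so $p^2$ divides $|A|$. Let $V$ be the Sylow $p$-subgroup of $A$. If $V$ had exponent $p^s$ with $s\geq2$, then $p^{s-1}V$ would be a characteristic isotropic subgroup, contrary to Theorem \ref{core}. So $V$ is a non-degenerate quadratic space over $\F_p$, of dimension $n\geq2$. Let $H$ be the image of $G$ in $O(V)$. By Proposition \ref{rank},
\begin{equation}\label{corecount}
r\geq\Psi(H)+\frac{p^n-1}{|H|}.
\end{equation}
If $n\geq3$, Lemmas \ref{abelian} and \ref{orthogonal} give $|H|\leq(2p)^{n/2}L^{2n}$. The last term in Equation \eqref{corecount} is then at least $p^{3/2-o(1)}$, a contradiction.

So $n=2$. Let $g\in G$, and let $X$ be a simple object in the $g$-component of $\cat{B}_R$. This component has dimension $|A|$, and its simple objects are the translates of $X$ by $A$. Their number equals the number $|C_A(g)|$ of $g$-invariant simple objects of the trivial component \cite{Kirillov}. Hence $(\dim X)^2=|A:C_A(g)|$. The category $\cat{B}_R$ receives a surjective tensor functor from $\cat{B}$, so it is integral \cite{ENO05}. Therefore $|V:C_V(g)|$ is a square, and $H$ contains no reflection. This means that $H$ lies in the cyclic group $SO(V)$. Now $\Psi(H)=|H|^2$, and Equation \eqref{corecount} contradicts Equation \eqref{amgm}.

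It remains to show that the constant is optimal. Fix $\delta>0$ and let $x$ be large. By the Bombieri--Vinogradov theorem, there are an integer $s$ between $(2x)^{1/3}$ and $(1+\delta)(2x)^{1/3}$, and a prime $p\equiv1\pmod s$ between $x$ and $(1+\delta)x$. Let $H\leq\F_p^\times$ be the subgroup of order $t=(p-1)/s$. All commuting pairs in $\F_p\rtimes H$ are cyclic, so its Drinfeld double has rank $t^2+(p^2-1)/t$. As $2t^3=(1+O(\delta))p^2$, this is $(1+O(\delta))\,b(p)$.
\end{proof}

\end{document}
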